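\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\title[Universal estimates for MEMS]{Universal H\"older--Lipschitz estimates for a parabolic MEMS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that solutions of $\partial_tu-\Delta u=-u^{-p}$, $p\geq1$, have the modulus of continuity $C(\delta^{2/(p+1)}+\Lambda\delta)$, where $C$ depends only on $p$ and the dimension, and $\Lambda$ is a rescaled local average of $u$. The estimate holds for all suitable weak solutions, with no continuity assumed, and it has a global version for the Cauchy--Dirichlet problem. It sharpens the H\"older estimate of Wang and Yi, removes the H\"older hypothesis from the structure theorems for the rupture set, and gives Lipschitz regularity when $p=1$.
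\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The equation
\begin{equation}\label{eqn}
\partial_tu-\Delta u=-u^{-p}
\end{equation}
models, for $p=2$, the gap between the membrane and the ground plate of a micro-electro-mechanical system (MEMS); see \cite{EGG}. The case $p=1$ goes back to Kawarada \cite{Ka}. A positive solution may reach zero in finite time. This is called \emph{quenching}, and $\{u=0\}$ is the \emph{rupture set}. The homogeneity associated with \eqref{eqn} is
\[\alpha:=2/(p+1).\]

For $p>1$, Wang and Yi \cite[Theorems 2.1 and 2.5]{WY} proved that positive solutions are $C^{\alpha,\alpha/2}$ up to the quenching time. The elliptic case is due to D\'avila, Wang and Wei \cite{DWW}. The exponent $\alpha$ cannot be raised, but these results leave three questions open.

First, their H\"older constant depends on the size of the solution, so they give no common bound for the profiles that can appear at rupture points. Second, they concern positive solutions. For weak solutions, H\"older continuity is a hypothesis in \cite{DWW,WY,WZ}, and W.~Wang and Z.~Zhang \cite[Remark 1.8]{WZ} list its validity for stationary solutions as an open problem. Third, their blow up argument needs $\alpha<1$ and thus excludes $p=1$. For $\Delta u=1/u$, Meadows \cite{Me} obtained H\"older estimates with exponents below one for stable solutions.

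In this paper we answer the three questions for \eqref{eqn} by a single estimate. We do not treat the forcing term allowed in \cite{WZ}. Nor do we treat $0<p<1$, where the nonlinearity is integrable at zero and Bernstein's method is available \cite{Ph}.

\section{Main results}

Throughout, $n\geq1$ and $p\geq1$. Constants $C,c>0$ depend only on $n$ and $p$ unless we say otherwise. For $X=(x,t_X)$ and $Y=(y,t_Y)$ we write
\[\delta(X,Y)=\max\{|x-y|,|t_X-t_Y|^{1/2}\},\qquad Q_r^-(X)=B_r(x)\times(t_X-r^2,t_X),\]
and $Q_r^-=Q_r^-(0)$. Let $\Omega\subset\R^n$ be a domain, possibly unbounded, satisfying the interior and exterior ball conditions with radius $\rho$. Put $\Omega_T=\Omega\times(0,T)$, with parabolic boundary $\partial^p\Omega_T$.

The first result says that $u$ is as regular as the caloric function with the same data, up to a universal term.

\begin{thm}\label{thm global}
Let $u\in C(\overline\Omega\times[0,T))$ be a bounded positive classical solution of \eqref{eqn} in $\Omega_T$. Let $\Phi$ be the bounded caloric function equal to $u$ on $\partial^p\Omega_T$. Suppose that $\omega$ is continuous, concave and nondecreasing, $\omega(0)=0$, and
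\[|\Phi(X)-\Phi(Y)|\leq\omega(\delta(X,Y)),\qquad \sup\Phi\leq\omega(\rho).\]
Then for all $X,Y\in\Omega_T$,
\[|u(X)-u(Y)|\leq C(n,p)\big[\delta(X,Y)^\alpha+\omega(\delta(X,Y))\big].\]
\end{thm}

If the data $\varphi$ belong to $C^{\theta,\theta/2}$ with $0<\theta<1$, linear theory \cite{Li} gives $\omega(r)=C(\Omega,\theta)\|\varphi\|r^\theta$. The choice $\theta=\alpha$ recovers \cite[Theorem 2.1]{WY}. For $\varphi\in C^{1+\theta,(1+\theta)/2}$ one can take $\omega$ linear. In that case, for $p=1$, the solution is Lipschitz with respect to $\delta$ up to the boundary and up to the quenching time.

For the interior estimate we use the class of weak solutions from \cite{WY}. It is convenient to define it for
\begin{equation}\label{eqn eps}
\partial_tu-\Delta u=-\eps u^{-p},\qquad\eps>0.
\end{equation}
Let $W(u)=u^{1-p}/(1-p)$ if $p>1$, and $W(u)=\log u$ if $p=1$.

\begin{defi}
A function $u\geq0$ is a suitable weak solution of \eqref{eqn eps} in an open set $U\subset\R^{n+1}$ if $u\in H^1_{loc}(U)$, $u^{-p}\in L^1_{loc}(U)$, \eqref{eqn eps} holds in distributions, and, with $e(u)=\frac12|\nabla u|^2+\eps W(u)$,
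\begin{gather}
\int e(u)\operatorname{div}F-DF(\nabla u,\nabla u)-\partial_tu\,\nabla u\cdot F=0,\label{stat}\\
\int|\partial_tu|^2\psi^2+2\psi\,\partial_tu\,\nabla u\cdot\nabla\psi\leq\int e(u)\,\partial_t(\psi^2)\label{lei}
\end{gather}
for all $F\in C_0^\infty(U,\R^n)$ and $\psi\in C_0^\infty(U)$.
\end{defi}

Positive classical solutions are suitable. So are the stationary solutions of $\Delta u=u^{-p}$ in the sense of \cite{DWW,WZ}.

\begin{thm}\label{thm interior}
Let $u$ be a suitable weak solution of \eqref{eqn} in $Q_{2R}^-$, and let $\Lambda=R^{-n-3}\int_{Q_{2R}^-}u$. Then $u$ is continuous, it is smooth where it is positive, and
\begin{align}
|u(X)-u(Y)|&\leq C(n,p)\big[\delta(X,Y)^\alpha+\Lambda\,\delta(X,Y)\big]&&\text{in }Q_R^-,\label{main1}\\
|\nabla u|^2+u|\partial_tu|+u|\nabla^2u|&\leq C(n,p)\big[u^{1-p}+\Lambda^2\big]&&\text{in }Q_R^-\cap\{u>0\}.\label{main2}
\end{align}
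\end{thm}

\begin{coro}\label{coro}
Let $p>1$ and let $u$ be a suitable weak solution of \eqref{eqn}.
\begin{enumerate}
\item At every interior rupture point $X$, including those at the final time, $\limsup_{Y\to X}u(Y)/\delta(X,Y)^\alpha\leq C(n,p)$.
\item If $u$ is defined in $\R^n\times(-\infty,0)$ and $\liminf_{R\to\infty}R^{-n-3}\int_{Q_R^-}u=0$, then $[u]_{C^{\alpha,\alpha/2}}\leq C(n,p)$ and $|\nabla u|^2\leq C(n,p)u^{1-p}$. Thus sublinear growth forces growth of order at most $\alpha$.
\item In the open domain of $u$, the set $\{u=0\}$ has parabolic Hausdorff dimension at most $n$. If $u$ is independent of $t$ and $n\geq2$, its zero set in $\R^n$ is $(n-2)$-rectifiable, with locally finite upper $(n-2)$-dimensional Minkowski content.
\end{enumerate}
\end{coro}

Parts (1) and (2) follow from Theorem \ref{thm interior} by letting $\delta\to0$ and $R\to\infty$. The conclusions in (3) are proved in \cite[Theorem 2.9]{WY} and \cite[Theorem 1.7]{WZ} for locally $\alpha$-H\"older solutions, and Theorem \ref{thm interior} supplies this hypothesis.

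Both terms in \eqref{main1} and \eqref{main2} are needed when $p>1$. The solution $(-(p+1)t)^{1/(p+1)}$ has $\Lambda\to0$ as $R\to\infty$, so it requires the first term. The solution of $U''=U^{-p}$, $U(0)=1$, $U'(0)=0$ satisfies $U(x_1)/|x_1|\to\sqrt{2/(p-1)}$. It requires the second term, and it shows that the growth condition in Corollary \ref{coro}(2) is sharp.

The stationary condition \eqref{stat} cannot be dropped either. For $n=2$, $p=3$ and $A>0$, let
\[u=(A|x|+Bx_1)^{1/2},\qquad A^2-B^2=4,\quad B\geq0.\]
Then $w=u^2$ satisfies $2w\Delta w-|\nabla w|^2=4$, so $u$ is an $H^1_{loc}$ weak solution of $\Delta u=u^{-3}$. It satisfies \eqref{lei} trivially. However $u(r,0)=\sqrt{(A+B)r}$, which violates \eqref{main1} for large $A$.

Let us describe the proof. As in \cite{DWW,WY}, which adapt the blow up method of \cite{NTTV,DWZ}, a solution that is too large at some scale becomes, after normalization, a solution of \eqref{eqn eps} with small $\eps$. We use monotonicity formulas of the type introduced by Poon \cite{Po} and Weiss \cite{We}. They give an $\eps$-regularity lemma which needs no continuity.

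At the Lipschitz level the blow up limits are not constant, so a Liouville theorem gives no contradiction. Soave and Zilio \cite{SZ} met this difficulty for competing elliptic systems and overcame it with an Alt--Caffarelli--Friedman formula; see also \cite{DHN,Re} for stationary solutions of Bernoulli problems. Here no phases are given in advance. We construct them: above a very low level, $u$ is the modulus of a sign changing function. The Gaussian Poincar\'e inequality for this function shows that the frequency is at least one, up to errors that are summable over scales. The constants come from compactness and are not explicit.

\section{Preliminary}

\subsection{Some notations}
Suitable weak solutions are nonnegative and subcaloric, so their suprema are locally controlled by their $L^1$ norms. In Sections 3--5 we assume that
\begin{equation}\label{S}
\begin{gathered}
u\text{ is a suitable weak solution of \eqref{eqn eps} in }Q_4^-,\\
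0<\eps\leq1,\qquad u\leq M,\qquad M\geq1.
\end{gathered}
\end{equation}
Since $u$ is bounded, it can be used as a test function, which gives
\begin{equation}\label{square}
(\Delta-\partial_t)u^2=2|\nabla u|^2+2\eps u^{1-p}.
\end{equation}
Test \eqref{eqn eps} and \eqref{square} with a cutoff, and take $\psi^2$ in \eqref{lei} to approximate $(t_0-t)_+$ times a squared cutoff. For $-6\leq t_0\leq0$ we get
\begin{equation}\label{basic}
\begin{split}
&\int_{B_{7/2}\times(-12,0)}\big(M\eps u^{-p}+|\nabla u|^2+\eps|W(u)|\big)\\
&\qquad+\int_{B_3\times(-9,t_0)}(t_0-t)|\partial_tu|^2\leq CM^2.
\end{split}
\end{equation}

Fix $\phi\in C_0^\infty(B_3)$ with $0\leq\phi\leq1$ and $\phi=1$ on $B_{5/2}$, and let $G$ be the heat kernel. For a \emph{centre} $X=(x,t)\in\overline{Q_{9/4}^-}$ and a \emph{scale} $s\in(0,1]$, put
\[\av f=\av f_{X,s}=\int f(y,t-s)\phi(y)^2G(y-x,s)\,dy,\]
\begin{gather*}
H=\av{u^2},\quad a=H/s,\quad D=2s\av{|\nabla u|^2},\\
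P=2\eps s\av{u^{1-p}},\quad V=4\eps s\av{W(u)},\quad E=D+V.
\end{gather*}
We write $H_X(s)$ and so on when the centre matters. A prime denotes $s\,d/ds$. The symbol $\cE$ denotes any function with $|\cE(s)|\leq e^{-c/s}g(s)$ and $\int_0^1g\leq CM^2$. In particular $\int_0^s|\cE|\,d\sigma/\sigma\leq CM^2e^{-c/s}$.

We always use the upper semicontinuous representative of the subcaloric function $u$, namely $u(X)=\lim_{s\to0}\av u_{X,s}$. The equation gives
\begin{equation}\label{mean}
u(X)+\eps\int_0^s\av{u^{-p}}_{X,\sigma}\,d\sigma=\av u_{X,s}+O(Me^{-c/s}).
\end{equation}
Apply this at a point of $\overline{Q_r^-(X)}$, integrating back to time $t_X-2r^2$, and use the Cauchy--Schwarz inequality. This yields
\begin{equation}\label{sup}
\sup_{\overline{Q_r^-(X)}}u\leq CH_X(2r^2)^{1/2}+CMe^{-c/r^2}\qquad(X\in\overline{Q_2^-},\ r\leq1/4).
\end{equation}

A time is \emph{good} if it is a Lebesgue point of $t\mapsto(|\nabla u|^2,u^{-p},W(u))(\cdot,t)\in L^1(B_3)$ and the slice of $u$ lies in $H^1(B_3)$, with gradient $\nabla u(\cdot,t)$. Almost every time is good. A scale $s$ is good for $X$ if $t_X-s$ is good. The inequalities below can be integrated between good scales.

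\subsection{Monotonicity formula}
Put $\cR u=(y-x)\cdot\nabla u-2s\partial_tu$. For $\gamma\in\R$, put $A_\gamma=s^{-\gamma}(E-\gamma H)$.

\begin{lem}
In the sense of distributions, and uniformly for bounded $\gamma$,
\begin{align}
H'&=D+P+\cE,\label{H'}\\
(s^{-\gamma}H)'&=A_\gamma+s^{-\gamma}(P-V)+\cE,\label{Hg'}\\
A_\gamma'&\geq s^{-\gamma}\big[\av{(\cR u-\gamma u)^2}+\gamma P+(1-\gamma)V\big]+\cE.\label{A'}
\end{align}
\end{lem}
\begin{proof}
Terms containing derivatives of $\phi$ are supported in $|y-x|\geq1/4$. By \eqref{basic} they are of type $\cE$, and we omit them. Take $x=0$. Identity \eqref{square} gives \eqref{H'}, and hence \eqref{Hg'}. The substitution $y=\sqrt s\,z$ also gives $H'=\av{u\,\cR u}$.

We have $\nabla G=-yG/(2s)$ and $\partial_sG=-\operatorname{div}(yG)/(2s)$. So \eqref{lei} gives
\[\frac d{ds}\av{e(u)}\geq\Big\langle|\partial_tu|^2-\frac{\partial_tu\;y\cdot\nabla u}{2s}\Big\rangle-\frac1{2s}\int e(u)\phi^2\operatorname{div}(yG).\]
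By \eqref{stat} with $F=yG\phi^2$, the last integral equals
\[\big\langle|\nabla u|^2-(y\cdot\nabla u)^2/(2s)+\partial_tu\;y\cdot\nabla u\big\rangle.\]
Since $E=4s\av{e(u)}$, we obtain $E'\geq\av{(\cR u)^2}+V$. Combining this with the two formulas for $H'$ gives \eqref{A'}.
\end{proof}

We have $u^{1-p}+|W(u)|\leq C(M)u^{1/2-p}$. Hence \eqref{mean} and H\"older's inequality give
\begin{equation}\label{PV}
\int_0^s(P+|V|)\frac{d\sigma}\sigma\leq C(M)(\eps s)^{1/(2p)}.
\end{equation}

\begin{lem}\label{lem limit}
Let $u_k$ satisfy \eqref{S} with fixed $M$ and $\eps_k\to0$. Then a subsequence converges in $C_{loc}([-8,0);L^2(B_3))$ to a subcaloric function $v\in H^1_{loc}$ with $(\Delta-\partial_t)v^2\geq2|\nabla v|^2$. For each centre and each $\gamma$ there is a function $\mathcal F$ with $|\mathcal F|\leq C(\gamma)M^2e^{-c/s}$ such that, with $H$ computed for $v$,
\begin{equation}\label{convex}
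(s^{-\gamma}H+\mathcal F)''\geq s^{-\gamma}\av{(\cR v-\gamma v)^2}.
\end{equation}
\end{lem}
\begin{proof}
Compactness follows from \eqref{basic}. Differentiate \eqref{Hg'} and use \eqref{A'}. The terms with $P$ and $V$ tend to zero in distributions by \eqref{PV}. The primitives of the errors have a weak-$*$ limit in $L^\infty$, which defines $\mathcal F$. The right sides of \eqref{square} and \eqref{convex} are weakly lower semicontinuous.
\end{proof}

\section{$\eps$-regularity}

\begin{lem}\label{lem eps}
There is $\eta_0=\eta_0(n,p,M)>0$ such that \eqref{S} and $\eps+\|u-1\|_{L^2(Q_4^-)}\leq\eta_0$ imply $|u-1|\leq1/2$ in $Q_1^-$.
\end{lem}
\begin{proof}
Here constants may depend on $M$. Let $0<\gamma\leq1/(4p)$. We take $s_1$ small depending on $\gamma$, and then $\eta_0$ small depending on $\gamma$ and $s_1$.

{\bf Step 1.} For every centre and $0<\sigma<s\leq s_1$,
\begin{equation}\label{slow}
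H(\sigma)\geq\tfrac12\sigma^\gamma,\qquad H(s)\leq(1+\gamma)(s/\sigma)^\gamma H(\sigma).
\end{equation}
By \eqref{PV}, $\int_0^1s^{-\gamma}(P+|V|)\,ds/s\leq C\eps^{1/(2p)}$. By \eqref{basic}, $u(\cdot,t)\to1$ in $L^2(B_3)$ as $\eta_0\to0$, uniformly for $-8\leq t\leq-s_1$. Thus $H=1+O(e^{-c/s_1})+o(1)$ on $[s_1,2s_1]$, and $s^{-\gamma}H$ drops by at least $\gamma/3$ over this interval. By \eqref{Hg'}, $A_\gamma\leq-\gamma/4$ at some good scale in it. By \eqref{A'}, $A_\gamma\leq0$ a.e.\ in $(0,s_1)$. Now \eqref{Hg'} gives
\[s^{-\gamma}H(s)\leq\sigma^{-\gamma}H(\sigma)+\gamma/2.\]
The case $s=s_1$ gives the first inequality in \eqref{slow}, and the second follows.

{\bf Step 2.} To a centre $X=(x,t)$ and $r^2\leq s_1$ associate the cube $Q=(x+[-r,r]^n)\times(t-r^2,t)$ and the number $c_Q=\frac12\log H_X(r^2)$. We claim that, given $\zeta>0$, for small $\gamma$ every such cube satisfies
\begin{equation}\label{osc}
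|\{|\log u-c_Q|>1\}\cap Q|\leq\zeta|Q|.
\end{equation}
Let $\theta=\zeta/2$. By \eqref{slow} and \eqref{H'}, as $\gamma\to0$ we have $H(s)/H(r^2)\to1$ on $[\theta r^2,r^2]$ and
\[\int_{\theta r^2}^{r^2}D\,\frac{ds}s=o(1)H(r^2),\]
uniformly in $Q$. Since $u\phi\geq0$, the integral $\int(u\phi-\sqrt H)^2G$ is at most twice the variance of $u\phi$. By the Gaussian Poincar\'e inequality it is at most $4D+Ce^{-c/s}$. Also $G\geq c(\theta)r^{-n}$ on the part of $Q$ where $s\geq\theta r^2$. Chebyshev's inequality proves \eqref{osc}.

{\bf Step 3.} We use the John--Str\"omberg argument \cite{St}. Subdivide $Q$ parabolically, each cube having $2^{n+2}$ children. Select the maximal subcubes $Q'$ in which the set in \eqref{osc} has density greater than $2^{-n-4}$. For small $\zeta$ this density is at most $1/4$, so \eqref{osc} for $Q'$ implies $|c_Q-c_{Q'}|\leq2$. Moreover $\sum|Q'|\leq2^{n+4}\zeta|Q|$, and $|\log u-c_Q|\leq1$ a.e.\ outside the selected cubes. By iteration,
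\[|\{|\log u-c_Q|>2j+1\}\cap Q|\leq(2^{n+4}\zeta)^j|Q|.\]
Fix $\zeta$ with $2^{n+4}\zeta e^{2p(n+3)}\leq1/2$, and cover $Q_{3/2}^-$ by cubes with $r^2=s_1$. We obtain $\|u^{-p}\|_{L^{n+3}(Q_{3/2}^-)}\leq C$. Interior estimates for the heat equation now give $|u-1|\leq C\eta_0$ in $Q_1^-$.
\end{proof}

Let $\cL$ be the class of functions $v$ on $\R^n\times(-\infty,0)$ with $0\leq v\leq C(v)(1+\delta(\cdot,0))$ which, for every $R$, are limits in $L^2(Q_R^-)$ of suitable weak solutions of \eqref{eqn eps} with $\eps\to0$. The following theorem is proved in Appendix \ref{app A}.

\begin{thm}\label{thm Liouville}
For every $v\in\cL$ there are an affine function $\ell(x)=b+\xi\cdot x$ and a time $t_*\leq0$ such that
\begin{equation}\label{model}
v(\cdot,t)=|\ell|\quad\text{for }t\leq t_*,\qquad v(\cdot,t)=e^{(t-t_*)\Delta}|\ell|\quad\text{for }t>t_*.
\end{equation}
\end{thm}

\section{Interior estimate}

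In this section $u$ satisfies \eqref{S} with $\eps=1$, and centres lie in $\overline{Q_2^-}$. The rescaling
\[u^{X,s}(y,\tau)=H_X(s)^{-1/2}u(x+\sqrt s\,y,t_X+s\tau)\]
is a suitable weak solution of \eqref{eqn eps} with coefficient $\eps_X(s)$, where we set
\[\eps_X(s)=sH_X(s)^{-\frac{p+1}2}=s^{\frac{1-p}2}a_X(s)^{-\frac{p+1}2},\qquad\lambda_X(s)=\eps_X(s)+\frac{M^2}{a_X(s)}.\]
Since $H\leq M^2$, we have $s\leq\lambda_X(s)$. The goal is to show that $u(X)\geq cH_X(s)^{1/2}$ whenever $\lambda_X(s)$ is small.

\subsection{Growth bounds and blow up limits}
For $p=1$ and a constant $a_*>0$, put
\[\cB(s)=\frac{D-H}s+4\Big\langle\log\frac u{\sqrt{a_*s}}\Big\rangle.\]

\begin{lem}\label{lem escape}
Let $\sigma$ be a good scale.
\begin{enumerate}
\item If $p>1$, $\alpha\leq\gamma\leq1$ and $E(\sigma)\geq\gamma H(\sigma)$, then
\[s_2^{-\gamma}H(s_2)\geq s_1^{-\gamma}H(s_1)-CM^2e^{-c/s_2}\qquad(\sigma\leq s_1\leq s_2\leq1).\]
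\item If $p=1$, $K\geq0$, $\cB(\sigma)\geq-K$, and $a_*\leq a(s)$ for some $s\in[\sigma,1]$, then $a_*\leq C(K)M^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Here $V=-2P/(p-1)$. Thus $P-V\geq0$ and $\gamma P+(1-\gamma)V\geq0$. Integrate \eqref{A'} and then \eqref{Hg'}.

(2) We may assume $a_*\geq1$. We have $\cB=A_1-2\av1\log(a_*s)$, $A_1'\geq2\av1+\cE$ and $\av1'=O(e^{-c/s})$. Hence $\cB(s)\geq-K-C(M^2+\log a_*)s$ for a.e.\ $s>\sigma$. By \eqref{H'} and $\log x\leq x$, for any $\theta\in(0,1)$,
\[a'\geq\cB-2\Big\langle\log\frac{u^2}{a_*s}\Big\rangle+\cE\geq\cB+2\av1\log\frac1\theta-\frac{2a}{\theta a_*}+\cE.\]
Since $\av1\geq c$, we can fix $\theta=\theta(K)$ with $2\av1\log(1/\theta)\geq K+2$. Then $a'\geq\cE-C(M^2+\log a_*)s$ wherever $a\leq\theta a_*$. Therefore
\[M^2\geq a(1)\geq\theta a_*-C(M^2+\log a_*),\]
and the claim follows.
\end{proof}

Set $\beta=1/p$ if $p>1$, and $\beta=16$ if $p=1$.

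\begin{lem}\label{lem growth}
If $\lambda=\lambda_X(s)$ is small enough and $\eps=\eps_X(s)$, then:
\begin{enumerate}
\item $a_X(\sigma)\geq a_X(s)/2$ and $\lambda_X(\sigma)\leq C\lambda^{1/2}$ for $\eps^\beta s\leq\sigma\leq s$;
\item for $Z\in Q_4^-$ with $t_Z\leq t_X$, and $\kappa=C\lambda^{1/(2p)}\leq1$,
\[u(Z)^2\leq C\big(1+\delta(Z,X)^2/s\big)^{1+\kappa}H_X(s).\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $h^2=H(s)$. By \eqref{mean}, $\int_0^s\av{u^{-p}}\,d\sigma\leq Ch$, that is,
\[\frac1s\int_0^s\av{(h/u)^p}\,d\sigma\leq C/\eps.\]
Use Lemma \ref{lem escape} with $\gamma=1$, or with $a_*=a(s)$ and $K=0$. Since $a(s)\geq M^2/\lambda$ and $a(1)\leq M^2$, its hypothesis fails at every good $\sigma<s$. Thus $D-H<-V$ if $p>1$, and $D-H<4\sigma\av{\log_+(h/u)}$ if $p=1$. In both cases \eqref{H'} gives
\[a'\leq Ch^{1-p}\av{1+(h/u)^{p-1/2}}+\cE.\]
Since $h^{1-p}=\eps a(s)$, H\"older's inequality yields
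\begin{equation}\label{step}
a(\sigma)\geq\big(1-C\eps^{1/(2p)}-Cs\big)a(s)\qquad(s/2\leq\sigma\leq s).
\end{equation}

As long as $a(\sigma)\geq a(s)/2$ and $\sigma\geq\eps^\beta s$, we have $\eps_X(\sigma)\leq C\eps^{1/2}$. So \eqref{step} can be iterated, and the total relative loss is at most $C\eps^{1/(4p)}|\log\eps|+Cs<1/2$. This proves (1).

If $s_2\geq s$ and $a(s_2)\geq a(s)$, then $\lambda_X(s_2)\leq\lambda$, so \eqref{step} applies at $s_2$. Induction over dyadic intervals gives $a(s_2)\leq2(s_2/s)^\kappa a(s)$ for all $s_2\in[s,1]$. Now (2) follows from \eqref{sup} if $\delta(Z,X)\leq1/4$, and from $M^2\leq H(s)/s$ otherwise.
\end{proof}

\begin{prop}\label{prop blow}
Consider solutions $u_k$, with bounds $M_k$, and pairs with $\lambda_{X_k}(s_k)\to0$. A subsequence of $u_k^{X_k,s_k}$ converges to a function $v$ of the form \eqref{model} with $\int v(\cdot,-1)^2G(\cdot,1)=1$. The convergence is locally uniform in $\R^n\times(-\infty,0]$ and smooth in $\{v>0\}$. The rescaled quantities $H_Z(\sigma)$ converge locally uniformly in $(Z,\sigma)$.
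\end{prop}
\begin{proof}
By Lemmas \ref{lem growth}(2) and \ref{lem limit}, a subsequence converges in $L^2_{loc}$ to some $v\in\cL$. By Theorem \ref{thm Liouville}, $v$ has the form \eqref{model} and is continuous. Near a point where $v>0$, Lemma \ref{lem eps} gives a uniform positive lower bound, hence smooth convergence. Near a zero of $v$, the local $L^1$--$L^\infty$ estimate shows that the sequence is uniformly small. The assertions about $H$ follow from Lemma \ref{lem growth}(2) and dominated convergence.
\end{proof}

Such a limit satisfies $v\geq|\ell|$. Hence $b^2+2|\xi|^2\leq1$, and $v$ is $C$-Lipschitz with respect to $\delta$. Also $v(0)\geq c(|b|+|\xi||t_*|^{1/2})$. If $t_*\leq-1$, the normalization gives $1\leq b^2+2|\xi|^2|t_*|$; otherwise it gives $b^2+2|\xi|^2=1$. So we can fix $\eta=\eta(n)>0$ such that
\begin{equation}\label{low model}
v(0)\leq\eta\quad\Longrightarrow\quad t_*\geq-\tfrac14,\quad|b|\leq\tfrac1{100},\quad b^2+2|\xi|^2=1.
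\end{equation}
We call a pair $(X,s)$ \emph{low} if $u(X)\leq\eta H_X(s)^{1/2}$.

\subsection{A lower bound for the frequency}

\begin{prop}\label{prop key}
Let $X\in\overline{Q_1^-}$, let $(X,s)$ be low with $\lambda_X(s)$ small enough, and put $\eps=\eps_X(s)$. There are a centre $Y$, with $t_Y\leq t_X$ and $\delta(X,Y)\leq2\sqrt s$, and a good scale $\sigma\leq s$ for $Y$, such that $a_Y(\sigma)\geq a_X(s)/4$ and
\begin{align*}
E_Y(\sigma)&\geq\big(1-C\eps^{1/(16p)}\big)H_Y(\sigma)&&\text{if }p>1,\\
\cB_Y(\sigma)&\geq-C\quad\text{with }a_*=a_X(s)/4&&\text{if }p=1.
\end{align*}
\end{prop}
\begin{proof}
Replace $u$ by $u^{X,s}$ and rescale $\phi$ accordingly. Thus $X=0$, $s=1$, $H_0(1)=1$, and $u$ solves \eqref{eqn eps}. The symbol $\lambda_Z(\sigma)$ still refers to the corresponding pair before rescaling.

By Proposition \ref{prop blow}, $u$ is as close as we wish to a function satisfying \eqref{model} and \eqref{low model}. Let $\ell=b+\xi\cdot y$ be its affine function. In particular $1/2\leq H_Z(1)\leq C$ for $Z\in\overline{Q_2^-}$. Lemma \ref{lem growth}(1) gives
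\begin{equation}\label{down}
H_Z(\sigma)\geq\sigma/4\quad\text{and}\quad\lambda_Z(\sigma)\text{ is small}\qquad(Z\in\overline{Q_2^-},\ \eps^{\beta/2}\leq\sigma\leq1).
\end{equation}
By \eqref{mean}, we can fix a good time $t\in[-2,-1]$ with $\eps\av{u^{-p}}_{0,-t}\leq C$.

{\bf Step 1.} There is $\mu=C\eps^{\beta/8}$ such that, if $y\in B_1$ and $u(y,t)>\mu$, then $u$ is smooth near $(y,t)$ and $|\nabla u(y,t)|\geq1/4$.

Say that $(Z,r)$, with $Z=(z,t_Z)$ and $r\leq1$, \emph{covers} $y$ if
\[(Z,r^2)\text{ is low},\quad|z-y|\leq r,\quad r^2\leq t_Z-t\leq2r^2,\quad H_Z(r^2)\leq r.\]
The pair $(0,1)$ covers $y$. Suppose that $(Z,r)$ covers $y$ and $r\geq2\eps^{\beta/4}$. By \eqref{down}, Proposition \ref{prop blow} and \eqref{low model} apply at $(Z,r^2)$. Hence, at this scale and for times up to $t_Z-r^2/4$, the function $u$ is close to the modulus of an affine function. Let $\Pi$ be its zero hyperplane.

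If $\operatorname{dist}(y,\Pi)\geq r/2$, smooth convergence gives
\[|\nabla u(y,t)|\geq H_Z(r^2)^{1/2}/(2r)\geq1/4.\]
Otherwise let $z'$ be the projection of $y$ on $\Pi$, and put $Z'=(z',t+r^2/4)$. Then $t_{Z'}\leq t_Z-3r^2/4$. So $u(Z')^2/H_Z(r^2)$ is as small as we wish, while $H_{Z'}(r^2/4)/H_Z(r^2)\in[1/5,1/2]$. Thus $(Z',r/2)$ covers $y$.

If the first alternative never occurs, we reach a covering pair with $\eps^{\beta/4}\leq r<2\eps^{\beta/4}$. Lemma \ref{lem growth}(2) then gives $u(y,t)\leq C\sqrt r\leq\mu$.

{\bf Step 2.} We construct a sign on the open set $O=\{y\in B_{1/2}:u(y,t)>\mu\}$. Starting at $y\in O$, follow the vector field $\nabla u/|\nabla u|^2$ at the fixed time $t$, until $u\geq1/10$. Along this flow $u$ increases at unit rate, and the speed is at most $4$. So the trajectory stays in $B_{9/10}$. By upper semicontinuity it stays in a compact subset of the region where Step 1 applies.

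Its endpoint depends continuously on $y$. Moreover $\ell\neq0$ at the endpoint, because $u$ is uniformly close to $|\ell|$. Let $\varsigma(y)=\pm1$ be the sign of $\ell$ at the endpoint. Then $\varsigma$ is locally constant on $O$, and it equals the sign of $\ell$ where $u\geq1/10$.

Take $\chi\in C_0^\infty(B_{1/2})$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{2/5}$. Define
\[w=\chi\,\varsigma\,(u(\cdot,t)-2\mu)_+.\]
This function is Lipschitz and bounded by $C$. Also $\pm w\geq1/10$ on $B_{1/20}(y_\pm)$, where $y_\pm=\pm\xi/(3|\xi|)$.

{\bf Step 3.} Put $\sigma=\eps^{1/(16np)}$. The integral $\int w\,G(\cdot-y,\sigma)$ has opposite signs at $y=y_+$ and $y=y_-$. So it vanishes at some $y_0$ with $|y_0|\leq1/3$. Let $Y=(y_0,t+\sigma)$, and from now on evaluate all quantities at $(Y,\sigma)$. By \eqref{down}, $H\geq\sigma/4$.

Let $\|\cdot\|$ be the $L^2$ norm for the Gaussian measure $\nu=G(y-y_0,\sigma)\,dy$. Let $w_1$ be the projection of $w$ on the linear functions of $y-y_0$. Since $w$ has mean zero, the Hermite expansion gives
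\[2\sigma\|\nabla w\|^2\geq\|w\|^2+\|w-w_1\|^2.\]
Integrating by parts in the term containing $\nabla\chi$, we get $2\sigma\|\nabla w\|^2\leq D+Ce^{-c/\sigma}$. We have $(u-2\mu)_+^2\geq u^2-4\mu u$, and Lemma \ref{lem growth}(2) controls the tail of $H$. Hence $\|w\|^2\geq H-C\mu-Ce^{-c/\sigma}$. As $e^{-c/\sigma}\leq\mu$, we conclude that
\begin{equation}\label{poincare}
D\geq H+\|w-w_1\|^2-C\mu.
\end{equation}
Finally $G(\cdot-y_0,\sigma)\leq C\sigma^{-n/2}G(\cdot,-t)$, so the choice of $t$ gives
\begin{equation}\label{slice}
\eps\av{u^{-p}}\leq C\sigma^{-n/2}.
\end{equation}

If $p>1$, then \eqref{slice} and H\"older's inequality give $|V|\leq C\sigma\eps^{1/p}\sigma^{-n/2}$. Thus $|V|+\mu\leq C\eps^{1/(16p)}H$, and \eqref{poincare} finishes the proof.

{\bf Step 4.} Let $p=1$, so that $\mu=C\eps^2$. Put $z=\|w-w_1\|^2/\sigma$ and $f=\log_+(\sqrt\sigma/u)$. In the present variables the quantity to be estimated is
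\[\cB=\frac{D-H}{\eps\sigma}+4\Big\langle\log\frac{2u}{\sqrt\sigma}\Big\rangle\geq\frac z\eps-C-4\av f.\]
By \eqref{slice}, $\av{\sqrt\sigma/u}\leq C\eps^{-2}$. Since $\log_+x\leq20x^{1/20}$, every measurable set $S$ satisfies
\[\av{1_Sf}\leq C\nu(S)^{19/20}\eps^{-1/10}.\]
If $z\geq\eps^{1/2}$, take $S=\R^n$ to get $\cB\geq-C$.

Otherwise $\|w_1\|^2\geq\sigma/8$, and we take $S=\{|w|<|w_1|/2\}$. Then
\[\nu(S)\leq\nu\big(|w_1|<\eps^{1/6}\sqrt\sigma\big)+4z\eps^{-1/3}\leq C\eps^{1/6},\]
so $\av{1_Sf}\leq C$. Outside $S$ we have $u\geq|w_1|/2$, and $\int\log_+(2\sqrt\sigma/|w_1|)\,d\nu\leq C$. Hence $\av f\leq C$, and again $\cB\geq-C$.
\end{proof}

\begin{prop}\label{prop main}
There is $\lambda_1=\lambda_1(n,p)>0$ such that $X\in\overline{Q_1^-}$ and $\lambda_X(s_0)\leq\lambda_1$ imply $u(X)>\frac\eta2H_X(s_0)^{1/2}$.
\end{prop}
\begin{proof}
Suppose that $u(X)\leq\frac\eta2H_X(s_0)^{1/2}$. If $p=1$, Proposition \ref{prop key} and Lemma \ref{lem escape}(2) give $a_X(s_0)\leq CM^2$. This is impossible for small $\lambda_1$.

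Let $p>1$ and $s_j=2^js_0$. We choose a large integer $J$ first, and then $\lambda_1$ depending on $J$. We show by induction that, for all $j$,
\begin{equation}\label{induct}
a_X(s_j)\geq2^{-J-2}a_X(s_0).
\end{equation}
Whenever \eqref{induct} holds, we have
\begin{equation}\label{conseq}
s_j\leq\lambda_X(s_j)\leq C(J)\lambda_1\leq1,\qquad\eps_X(s_j)\leq2^{-j(p-1)/2}.
\end{equation}
So \eqref{induct} cannot hold for all $j$, which is the desired contradiction.

By \eqref{H'}, $H_X(s_j)\geq H_X(s_0)-CM^2e^{-c/s_j}$. Hence $a_X(s_j)\geq2^{-J-1}a_X(s_0)$ for $j\leq J$. The same inequality shows that $H_X(s_j)\geq H_X(s_0)/2$ whenever \eqref{induct} holds, so that $(X,s_j)$ is low.

Suppose that \eqref{induct} holds up to some $j\geq J$. Apply Proposition \ref{prop key} at $(X,s_i)$, where $i=\lfloor j/2\rfloor$. We obtain $Y$ and $\sigma\leq s_i$ with $E_Y(\sigma)\geq\gamma H_Y(\sigma)$, where $\gamma=1-C2^{-cj}\geq\alpha$. Put $\theta=t_X-t_Y\in[0,4s_i]$. Lemma \ref{lem escape}(1) gives
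\[H_Y(s_{j+1}-\theta)\geq2^\gamma H_Y(s_j-\theta)-CM^2e^{-c/s_j}.\]
For $s\in\{s_j,s_{j+1}\}$, the quantities $H_Y(s-\theta)$ and $H_X(s)$ are integrals over the same time slice, and
\[|G(\cdot-y,s-\theta)-G(\cdot-x,s)|\leq C2^{-j/4}G(\cdot-x,2s).\]
By Lemma \ref{lem growth}(2) at $(X,s_j)$, they differ by at most $C2^{-j/4}H_X(s_j)$. Therefore
\[a_X(s_{j+1})\geq\big(1-C2^{-cj}-Cs_j\big)a_X(s_j),\]
with $C,c$ independent of $J$. By \eqref{conseq}, the product of these factors from $J$ to $j$ is at least $1/2$, if $J$ is large and $\lambda_1$ is small. This proves \eqref{induct} for $j+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm interior}}
Testing the equation gives $(\sup u)^{-p}\leq C\sup u$ in $Q_4^-$, so $\sup u\geq c$. By scaling, covering and the local $L^1$--$L^\infty$ estimate, it is enough to assume \eqref{S} with $\eps=1$, and to prove \eqref{main1} and \eqref{main2} in $Q_1^-$ with $M$ in place of $\Lambda$.

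Let $\varpi(r)=r^\alpha+Mr$ and $X\in\overline{Q_1^-}$. If $H_X(r^2)^{1/2}\geq K\varpi(r)$ with $K$ large, then $\lambda_X(r^2)$ is small, and Proposition \ref{prop main} applies. Hence for all $r\leq1$,
\begin{equation}\label{H bound}
H_X(r^2)^{1/2}\leq C(u(X)+\varpi(r)).
\end{equation}

If $u(X)>0$, define $r$ by $u(X)=K'\varpi(r)$, with $K'$ large. Then $r\leq1/K'$, and \eqref{mean} gives $H_X(r^2)^{1/2}\geq K\varpi(r)$. By Propositions \ref{prop main} and \ref{prop blow}, and the Lipschitz bound for the limits, $u$ is comparable to $u(X)$ in $Q_{cr}^-(X)$. Parabolic estimates give, after decreasing $c$,
\begin{equation}\label{reg}
r|\nabla u|+r^2\big(|\partial_tu|+|\nabla^2u|\big)\leq Cu(X)\quad\text{in }\overline{Q_{cr}^-(X)}.
\end{equation}
Considering the cases $r^\alpha\leq Mr$ and $r^\alpha>Mr$, we find
\[u(X)/r\leq C\big(u(X)^{(1-p)/2}+M\big).\]
This proves \eqref{main2}.

Finally let $t_Y\leq t_X$ and $\delta=\delta(X,Y)$; we may assume $\delta\leq1/4$. If $u(X)>0$ and $\delta\leq cr$, then \eqref{reg} and concavity give
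\[|u(X)-u(Y)|\leq C\varpi(r)\delta/r\leq C\varpi(\delta).\]
Otherwise $u(X)\leq C\varpi(\delta)$, and then $u(Y)\leq C\varpi(\delta)$ by \eqref{sup} and \eqref{H bound}. This proves \eqref{main1}. In particular $u$ is continuous, hence smooth in $\{u>0\}$.\qed

\section{Global estimate}

For solutions of \eqref{eqn eps}, apply Theorem \ref{thm interior} to $\eps^{-1/(p+1)}u$. This gives \eqref{main1} with $\eps^{1/(p+1)}\delta^\alpha$ in place of $\delta^\alpha$. So a locally bounded sequence of suitable weak solutions with $\eps\to0$ has a locally uniformly convergent subsequence. We call its limit a \emph{limit solution}. It is caloric where it is positive, and its Lipschitz constant in $Q_R^-$ is at most $CR^{-1}\sup_{Q_{2R}^-}v$. The next result is proved in Appendix \ref{app B}.

\begin{thm}\label{thm half}
Let $0\leq v\leq1$ be a limit solution in $\{x_n>0\}\times(-\infty,0)$. If $v\geq1/2$ for $x_n<1/2$ and $v$ takes the value $1$ continuously on $\{x_n=0\}$, then $v\equiv1$.
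\end{thm}

Assume now the hypotheses of Theorem \ref{thm global}. Put
\[\varpi(r)=r^\alpha+\omega(r),\qquad d(X)=\min\{\operatorname{dist}(x,\partial\Omega),\sqrt{t_X}\},\qquad w=\Phi-u.\]
Then $w\geq0$, $(\partial_t-\Delta)w=u^{-p}$, and $w=0$ on $\partial^p\Omega_T$. We use the standard barrier estimate that follows from the exterior ball condition: for $R\leq\rho$,
\begin{equation}\label{barrier}
w+R^2u^{-p}\leq A\ \text{ in }Q_R^-(X)\cap\Omega_T\quad\Longrightarrow\quad w(X)\leq CA\,d(X)/R.
\end{equation}
Note also that $\Phi(X)\geq K\varpi(R)$ with $K\geq2$ implies $K\omega(R)\leq\omega(\rho)$. By concavity, $R\leq\rho/K$.

\begin{lem}\label{lem boundary}
There is $K=K(n,p)\geq2$ such that $d(X)\leq R$ and $\Phi(X)\geq K\varpi(R)$ imply $u\geq\Phi(X)/2$ in $Q_R^-(X)\cap\Omega_T$.
\end{lem}
\begin{proof}
Suppose that this fails along a sequence of examples with $K\to\infty$. Put $h=\Phi(X)$ and $N=\sqrt K$. Within distance $5NR$ of $X$ we have $|\Phi/h-1|\leq5/N$.

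Start from $Y\in Q_R^-(X)\cap\Omega_T$ with $u(Y)<h/2$, so that $d(Y)\leq2R$. If some $Y'\in Q_{Nd(Y)}^-(Y)\cap\Omega_T$ has $u(Y')<h/2$ and $d(Y')<d(Y)/2$, replace $Y$ by $Y'$, and repeat. All these cylinders lie within distance $5NR$ of $X$. The process stops, because $u$ is continuous and exceeds $h/2$ on the parabolic boundary in this region.

Rescale $u/h$ about the final point $Y$ by the length $d(Y)$. We obtain solutions $v_k\leq1+o(1)$ of \eqref{eqn eps} with $\eps\leq4K^{-p-1}$ and $v_k(0)<1/2$. They satisfy $v_k\geq1/2$ in $Q_N^-\cap\{d<1/2\}$, where $d$ is now the rescaled distance. By \eqref{barrier}, $|v_k-1|\leq Cd+o(1)$ near the parabolic boundary.

Since $\rho/d(Y)\to\infty$, a subsequence converges to a limit solution $v$ in $\Omega_\infty\times(t_\infty,0)$. Here $\Omega_\infty$ is a half space or $\R^n$, and $-\infty\leq t_\infty\leq-1$. The function $v$ is continuous on the closure and equals $1$ on the parabolic boundary. Moreover $v\geq1/2$ in $\{d<1/2\}$ and $v(0)\leq1/2$.

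If $t_\infty=-\infty$, then $\Omega_\infty$ is a half space, and Theorem \ref{thm half} gives a contradiction. Otherwise $v$ is caloric for $t<t_\infty+1/4$, and equals $1$ there by uniqueness. It is uniformly Lipschitz in $\{d\geq1/4\}$. So whenever $v\equiv1$ up to some time, it stays positive and caloric, hence equal to $1$, for a fixed additional time. Thus $v\equiv1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm global}]
We first claim that
\begin{equation}\label{w bound}
0\leq w(X)\leq C\varpi(d(X)).
\end{equation}
This is clear if $\Phi(X)\leq K\varpi(d(X))$. Otherwise choose $R>d(X)$ with $\Phi(X)=K\varpi(R)$. Lemma \ref{lem boundary} gives $u\geq R^\alpha$ in $Q_R^-(X)\cap\Omega_T$, and thus $R^2u^{-p}\leq R^\alpha$ there. Now \eqref{barrier} with $A=C\varpi(R)$ and concavity give \eqref{w bound}.

Let $t_Y\leq t_X$, $\delta=\delta(X,Y)$ and $d=d(X)$. If $\delta\geq d/4$, the theorem follows from \eqref{w bound} and the modulus of $\Phi$. Suppose that $\delta<d/4$.

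If $\Phi(X)\leq K\varpi(d)$, then $u\leq C\varpi(d)$ in $Q_d^-(X)$, and Theorem \ref{thm interior} gives
\[|u(X)-u(Y)|\leq C\big(\delta^\alpha+\varpi(d)\delta/d\big)\leq C\varpi(\delta).\]
Otherwise Lemma \ref{lem boundary} gives $d^2u^{-p}\leq\varpi(d)$ in $Q_d^-(X)$. By \eqref{w bound}, the oscillation of $u$ there is at most $C\varpi(d)$. Linear interior estimates give $|u(X)-u(Y)|\leq C\varpi(d)\delta/d\leq C\varpi(\delta)$.
\end{proof}

\appendix

\section{A Liouville theorem}\label{app A}

We prove Theorem \ref{thm Liouville}. The use of the frequency and of invariant directions follows \cite{DWZ} and \cite[Appendix A]{WY}. Here the functions are not assumed continuous, and linear growth is allowed.

The class $\cL$ is invariant under dilations, positive multiples and translations to points with $t\leq0$. It is closed under $L^2_{loc}$ limits of linear growth. By \eqref{basic}, a sequence with a common linear growth bound is precompact in $C_{loc}((-\infty,0);L^2_{loc})$.

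Let $v\in\cL\setminus\{0\}$, and define $H_X$ and $\av\cdot$ without cutoff. Apply Lemma \ref{lem limit} on larger and larger cylinders. We obtain $H'\geq D$ and
\begin{equation}\label{convex2}
(s^{-\gamma}H)''\geq s^{-\gamma}\av{(\cR v-\gamma v)^2}\qquad\text{for all }\gamma\in\R.
\end{equation}
If $H$ vanished at one scale, then \eqref{convex2} with $\gamma\to\infty$ would show that it vanishes at all larger scales. Subcaloricity would then give $v\equiv0$. So $H>0$. Choosing $\gamma$ so that $s^{-\gamma}H$ has equal values at two given scales, we see that $\log H$ is convex in $\log s$.

Let $N_X(s)$ be its right slope. It is nondecreasing and, by linear growth, lies in $[0,1]$. If $N_X\equiv\gamma$, then \eqref{convex2} shows that $v$ is parabolically homogeneous of degree $\gamma$ about $X$ for $t<t_X$. If $\gamma=0$, then $D=0$ and $v$ is constant there. By \eqref{sup} and $N_X\leq1$, the rescalings $v^{X,s}$ have a common linear growth bound. As $s\to0$, they subconverge to nonzero homogeneous elements of $\cL$ of degree $N_X(0+)$. Put
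\[S(v)=\{X:t_X<0,\ N_X(0+)>0\}.\]

{\bf Step 1.} The function $v$ is caloric near every $X\notin S(v)$ with $t_X<0$.

Indeed $v^{X,s}\to1$ in $L^2(Q_5^-)$. By subcaloricity and the growth bound, $v^{X,s}\leq C$ on $B_6\times(-36,1)$ for small $s$. So $v^{X,s}$ is close to $1$ in $L^2(Q_4^-(0,\theta))$ if $\theta>0$ and $s$ are small. Lemma \ref{lem eps} bounds its approximants from below on $Q_1^-(0,\theta)$, which is a neighbourhood of the origin. Hence the limit is caloric there.

In particular, if $S(v)=\emptyset$, then $v$ is an ancient caloric function of linear growth. It is therefore affine and, being nonnegative, constant.

{\bf Step 2.} Every nonzero homogeneous element of $\cL$ of positive degree has the form $|\xi\cdot x|$.

The set of degrees is closed, by compactness. It does not accumulate at $0$. Otherwise normalized elements of positive degree would converge to $1$, and Lemma \ref{lem eps} would bound them from below near the origin. So, if there are positive degrees, there is a least one, $\gamma_*$. Let $v$ have this degree.

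By Step 1, $S(v)\neq\emptyset$. Let $X_1=(x_1,t_1)\in S(v)$. Then $N_{X_1}(0+)\geq\gamma_*$ by minimality, and $N_{X_1}\leq\gamma_*$ by the growth of $v$. So $v$ is also homogeneous about $X_1$. The same is true about $(kx_1,k^2t_1)$ for all $k>0$. Subtracting the homogeneity equations gives
\[x_1\cdot\nabla v+2kt_1\partial_tv=0\qquad\text{for }t<k^2t_1.\]
Varying $k$, we get $\partial_tv=0$ and $x_1\cdot\nabla v=0$ for all $t<0$.

Let $L$ be the span of all such $x_1$. Then $v=v(x)$ is invariant along $L$ and harmonic outside $L$. Since $v$ is not constant, $L\neq\R^n$. If $L$ had codimension at least two, it would be removable, and $v$ would be constant. So $L$ is a hyperplane, say $\{x_n=0\}$. Then $v=c_+(x_n)_++c_-(x_n)_-$ and $\gamma_*=1$.

For each $x$, the function $H_{(x,0)}(s)/s$ is nonincreasing. As $s\to\infty$ it tends to $c_+^2+c_-^2=H_0(1)$. Thus $x\mapsto H_{(x,0)}(1)$ has a minimum at $0$. Its $x_n$-derivative there is a positive multiple of $c_+^2-c_-^2$. Hence $c_+=c_-$.

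{\bf Step 3.} Let $v\in\cL$ be nonconstant. At each $X\in S(v)$, Step 2 gives $N_X(0+)=1$, so $N_X\equiv1$. By Step 2 again, $v$ is the modulus of an affine function of $x$ for $t<t_X$. Let $t_*=\sup\{t_X:X\in S(v)\}$. Then $v=|\ell|$ for $t<t_*$, and $v$ is caloric for $t>t_*$ by Step 1. Since $v$ is continuous in time with values in $L^2_{loc}$ and has linear growth, uniqueness for the Cauchy problem gives \eqref{model}.\qed

\section{A half space problem}\label{app B}

Wang and Yi \cite[Appendix B]{WY} treat a similar problem by applying the maximum principle to tangential derivatives. We apply it to the full gradient, which requires no information on the structure of the zero set.

\begin{lem}\label{lem sub}
Let $v$ be a limit solution, and let $q$ be the upper semicontinuous envelope of $|\nabla v|^21_{\{v>0\}}$. Then $q$ is a viscosity subsolution of the heat equation.
\end{lem}
\begin{proof}
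This is classical in $\{v>0\}$. At points where $q=0$ it is clear, since $q\geq0$. So let $v(Y)=0$ and $q(Y)=L^2>0$. After scaling, we may assume that the approximants satisfy \eqref{S} and that $Y=(0,-1)$.

Choose $X_k\to Y$ with $r_k=v(X_k)>0$ and $|\nabla v(X_k)|\to L$. The functions $r_k^{-1}v(x_k+r_k\,\cdot,t_k+r_k^2\,\cdot)$ are uniformly Lipschitz, and they subconverge to some $\tilde v\in\cL$. We have $\tilde v(0)=1$ and $|\nabla\tilde v(0)|=L$. So $\tilde v$ has the form \eqref{model} with $|\xi|\geq L$.

Fix a point of $\{\ell=0\}$ at a time earlier than $t_*$. Since $\tilde v$ is not caloric near it, it is a limit of zeros of the rescaled functions. This gives zeros $Y_k\to Y$ of $v$ with $a_{Y_k}(r_k^2)\to2|\xi|^2\geq2L^2$.

At a zero of the Lipschitz function $v$, the quantity $a$ is bounded. By \eqref{convex} with $\gamma=1$, the function $a+\mathcal F$ is convex in $\log s$. Being bounded as $s\to0$, it is nondecreasing. Thus $a_{Y_k}(s)\geq a_{Y_k}(r_k^2)-Ce^{-c/s}$ for $s\geq r_k^2$, where constants now depend on $M$. In the limit,
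\[H_Y(s)\geq2L^2s-Ce^{-c/s}.\]

On the other hand, considering $(v-\kappa)_+^2$ as $\kappa\to0$, we find $(\Delta-\partial_t)v^2\leq2q$. If a smooth function $\psi$ touches $q$ from above at $Y$, then
\[H_Y(s)\leq2\int_0^s\av q\,d\sigma+Ce^{-c/s}\leq2L^2s+s^2(\Delta\psi-\partial_t\psi)(Y)+o(s^2).\]
Hence $(\Delta\psi-\partial_t\psi)(Y)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm half}]
The odd reflection of $v-1$ is bounded and caloric in $\{|x_n|<1/2\}$. Together with Lemma \ref{lem sub}, this shows that the even reflection of $q$ is a subsolution in $\R^n\times(-\infty,0)$. The interior Lipschitz bound gives $q\leq C/(1+x_n^2)$. By the comparison principle, for every $s>0$,
\[q(x,t)\leq C\int\frac{G(y-x,s)}{1+y_n^2}\,dy\leq Cs^{-1/2}.\]
So $q\equiv0$. Thus $v(\cdot,t)$ is locally constant where it is positive. Since it is continuous and equals $1$ on the boundary, $v\equiv1$.
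\end{proof}

\end{document}
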